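\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tH}{\widetilde{H}}
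\newcommand{\rep}{\mathsf{rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Pointed Hopf actions on path algebras]{Actions of pointed Hopf algebras and higher rank quantum groups on path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize the actions of an arbitrary pointed Hopf algebra on the path algebra of a finite quiver, in terms of the action of the grouplike elements and two linear maps. The actions need not preserve the filtration by path length. For filtered actions of the quantum group of any simple Lie algebra, and of its Borel subalgebra, we solve the resulting equations on the vertices and make those on the arrows explicit.

We then describe the associated bimodule categories by quivers with relations. We determine their representation type for generalized Taft algebras, and for small quantum groups and their Borel subalgebras in every rank. The rank one case answers two questions of Kinser and Oswald.
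\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
The ground field $\kk$ is arbitrary unless stated otherwise. In statements about small quantum groups we take $\kk=\CC$.

An action of a Hopf algebra on an algebra is a form of quantum symmetry. Path algebras are a natural place to look for such symmetry, because they are the free objects over products of copies of $\kk$. Kinser and Walton \cite{KW16} began the study of pointed Hopf actions on them, and Etingof, Kinser and Walton \cite{EKW21} placed the problem in the setting of tensor categories.

Kinser and Oswald \cite{KO21} parametrized the filtered actions of four families of rank one: $U_q(\fsl_2)$, its Borel subalgebra, $u_q(\fsl_2)$, and the generalized Taft algebras $T(r,n)$. They also described the corresponding bimodule categories by quivers with relations, assuming for $\fsl_2$ that the vertex orbits have more than two elements. Askelsen and Kinser \cite{AK24} extended the parametrization of filtered actions to Hopf--Ore extensions of group algebras. These have a single skew-primitive generator, and their bimodule categories were left open.

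In this paper we treat all pointed Hopf algebras, and we remove the filtration hypothesis from the parametrization. We then study in detail the algebras
\[
U_q(\fb),\qquad U_q(\fg),\qquad u_q(\fb),\qquad u_q(\fg),
\]
where $\fg$ is any finite-dimensional simple Lie algebra and $\fb$ is a Borel subalgebra.

Several earlier ideas are used. The splitting of an action into a part $\gamma$ coming from the vertices and a part $\sigma$ on the arrows is that of \cite{KW16,KO21}. We obtain it in general by conjugating idempotents in a convolution algebra, as in Skolem--Noether theorems for coalgebra actions \cite{Mas90}. Our computations on vertices parallel those of Etingof and Walton \cite{EW16} for finite-dimensional Hopf algebras acting on fields. They found both the obstruction for $u_q(\fg)$ with $\fg\ne\fsl_2$ and an exceptional action of type $A_2$ at cube roots of unity. The thesis \cite{DR25} concerns actions of bosonizations on path algebras. We have not had access to its text, and it may overlap with the filtered case of Theorem \ref{thm:cartan} for $\lambda=0$.

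\subsection{Summary of main results}
A pointed Hopf algebra $H$ is generated by its group $G$ of grouplike elements and a coideal $N$, subject to a coideal $R$ of relations (Section \ref{sec:present}). The following paraphrases Theorem \ref{thm:main}.

\begin{thm}
Let $H$ be a pointed Hopf algebra and $Q$ a finite quiver. Hopf actions of $H$ on $\kk Q$, filtered or not, are in bijection with triples consisting of
\begin{enumerate}[(i)]
\item an action of $G$ on $\kk Q$ by automorphisms,
\item a linear map $\gamma\colon N\to\kk Q$,
\item a linear map $\sigma\colon N\otimes\kk Q_1\to\kk Q$,
\end{enumerate}
which satisfy the support conditions of Definition \ref{def:datum} and the equations \eqref{eq:R}. For filtered actions, $\gamma$ takes values in $\kk Q_0$, and the equations split into equations on vertices, which do not involve $\sigma$, and equations on arrows.
\end{thm}

Theorem \ref{thm:cartan} writes out the equations for all algebras of Cartan type, including quantum groups of symmetrizable Kac--Moody algebras. In finite type they have the following solution (Theorems \ref{thm:Ub} and \ref{thm:Ug}, and Corollary \ref{cor:generic}).

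\begin{thm}
Let $\fg$ be simple of rank at least two.
\begin{enumerate}[(a)]
\item In a filtered action of $U_q(\fb)$, the nodes $i$ for which $E_i$ is nonzero on a given vertex orbit are pairwise nonadjacent, except that isolated pairs of type $A_2$ can occur when $q_i^3=1$. The operators $\sigma_i$ satisfy the quantum Serre relations, which are deformed only by these pairs.
\item In a filtered action of $U_q(\fg)$, all $E_i$, $F_i$ and $K_i^2-1$ annihilate the vertices.
\item If $\kk=\CC$, $q$ is not a root of unity and $Q$ is acyclic, then every action of $U_q(\fg)$ on $\kk Q$ is conjugate to a graded one.
\end{enumerate}
\end{thm}

Graded actions are assembled from objects of the category $\cB$ of $S$-$S'$-bimodules in $\rep(H)$, where the $H$-module algebras $S,S'$ are products of copies of $\kk$. Theorem \ref{thm:quiver} describes $\cB$ by a quiver with relations for every pointed $H$. Theorems \ref{thm:taft}, \ref{thm:sl2} and \ref{thm:borel} then give the following. Primes refer to $S'$, and the $n$th powers below are scalars.

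\begin{thm}
Let $\kk=\CC$ and let $S,S'$ be indecomposable. In (b) and (c), let $q$ have odd order $n\ge3$, prime to $3$ in type $G_2$.
\begin{enumerate}[(a)]
\item For $T(r,n)$, the category $\cB$ has finite representation type. It is semisimple if and only if $\gamma^n\ne(\gamma')^n$.
\item For $u_q(\fsl_2)$, it is tame if $S=S'=\kk$, and uniserial if exactly one of $S,S'$ is $\kk$. Otherwise it is semisimple if $\gamma(E)^n\ne\gamma'(E)^n$, and wild if $\gamma(E)^n=\gamma'(E)^n$.
\item For $u_q(\fb)$ of rank at least two, it is uniserial if $\fg=\fsl_3$ and
\[
\gamma(E_1)^n\,\gamma'(E_2)^n\ne\gamma(E_2)^n\,\gamma'(E_1)^n,
\]
and it is wild in all other cases.
\end{enumerate}
\end{thm}

Parts (a) and (b) settle the questions at the ends of \cite[\S4.5 and \S4.6]{KO21}. For $u_q(\fg)$ of higher rank we show that only $S=S'=\kk$ occurs, so $\cB$ is wild by a theorem of Feldvoss and Witherspoon \cite{FW10}. The case $S=S'=\kk$ of (c) is also known \cite{Cib97,FW10}. For $n>3$, Corollary \ref{cor:small} relates (c) to central reductions of quantum Borel algebras, whose representation type was found by Brown and Gordon \cite{BG02}. Our proof of (c) does not use these results, and it covers the deformed Serre relations at $n=3$.

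The first theorem takes the action of $G$ as given. We do not attempt to classify nonlinear group actions on path algebras.

\section{Background and preliminaries}
\subsection{Pointed Hopf algebras and their presentations}\label{sec:present}
We use Sweedler notation $\Delta(f)=f_1\otimes f_2$, and refer to \cite{Mon93} for background. A \emph{Hopf action} of a bialgebra on an algebra $A$ is a module structure with $f\cdot(ab)=(f_1\cdot a)(f_2\cdot b)$ and $f\cdot1=\varepsilon(f)1$. The elements $f$ satisfying these identities form a subalgebra, so it suffices to check them on generators.

Let $G$ be a group and $C$ a coalgebra with coradical $\kk G$. There is a coideal $N$ with $C=\kk G\oplus N$ \cite[Theorem 5.4.2]{Mon93}. The projection $\pi\colon C\to\kk G$ makes $N$ a $\kk G$-bicomodule. Hence $N=\bigoplus_{g,h\in G}N_{g,h}$, where
\[
\pi(x_1)\otimes x_2\otimes\pi(x_3)=g\otimes x\otimes h\qquad\text{for }x\in N_{g,h}.
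\]
Let $\tH$ be the free product of $\kk G$ and the tensor algebra $T(N)$. It is a bialgebra generated by the subcoalgebra $C$. A \emph{presentation} of $H$ is a bialgebra isomorphism $H\cong\tH/\langle R\rangle$, where $R$ is a coideal.

Every pointed Hopf algebra has a presentation. Take $G=G(H)$, take for $C$ any subcoalgebra which contains $G$ and generates $H$, and take for $R$ the kernel of $\tH\to H$. We do not assume that $H$ is generated by grouplike and skew-primitive elements.

\subsection{Quantum groups and related algebras}\label{sec:qg}
The next definition follows \cite{AS10}, without any finiteness hypothesis on the Cartan matrix.

\begin{definition}
A \emph{Cartan datum} $\cD$ consists of an abelian group $G$, finitely many elements $g_i\in G$ and characters $\chi_i\colon G\to\kk^\times$, and integers $a_{ij}\le0$ for $i\ne j$. With $q_{ij}=\chi_j(g_i)$, we require $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. Let $N$ have a basis $\{x_i\}$ with $\Delta(x_i)=1\otimes x_i+x_i\otimes g_i$, and put
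\[
\overline H=\tH/\langle hx_ih^{-1}-\chi_i(h)x_i\mid h\in G\rangle .
\]
For $i\ne j$ let $y_0=x_j$ and $y_{k+1}=x_iy_k-q_{ii}^kq_{ij}y_kx_i$, and set
\[
r_{ij}=y_{1-a_{ij}},\qquad g_{ij}=g_i^{1-a_{ij}}g_j,\qquad c_{ij}=\prod_{k=0}^{-a_{ij}}(1-q_{ii}^kq_{ij}).
\]
Given scalars $\lambda_{ij}$, equal to zero unless $\chi_i^{1-a_{ij}}\chi_j=1$, define
\[
U(\cD,\lambda)=\overline H/\langle r_{ij}-\lambda_{ij}(1-g_{ij})\rangle .
\]
\end{definition}

In $\overline H$ we have $\Delta(r_{ij})=1\otimes r_{ij}+r_{ij}\otimes g_{ij}$ \cite[Lemma A.1]{AS00}. If $q_{ii}$ has order $r$, the $q$-binomial theorem gives $\Delta(x_i^r)=1\otimes x_i^r+x_i^r\otimes g_i^r$. The generalized Taft algebra $T(r,n)$ is $\overline H/\langle x^r\rangle$, for a datum with one index in which $G=\langle g\rangle$ has order $n$ and $\chi(g)$ has order $r$.

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix symmetrized by coprime positive integers $d_i$. Let $q\in\kk^\times$ and $q_i=q^{d_i}$, and assume $q_i^2\ne1$. Let $G$ be free abelian on the $K_i$, and put $\chi_j(K_i)=q_i^{a_{ij}}$. Then $U_q(\fb)$ is $U(\cD,0)$ with $x_i=E_i$ and $g_i=K_i$. To obtain $U_q(\fg)$, add generators $x_{-i}=K_iF_i$ with $g_{-i}=K_i$ and $\chi_{-i}=\chi_i^{-1}$, forming a second copy of the Dynkin diagram. The relations between the $E_i$ and $F_j$ become
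\begin{equation}\label{eq:link}
r_{-j,i}=x_{-j}x_i-q_{ij}x_ix_{-j}=\delta_{ij}\,\frac{1-K_i^2}{q_i-q_i^{-1}},
\end{equation}
and the relation for $r_{i,-j}$ is a scalar multiple of this one.

From now on $\fg$ is finite-dimensional and simple. For small quantum groups, $\kk=\CC$ and $q$ has odd order $n\ge3$, prime to $3$ in type $G_2$. A reduced word for the longest element of the Weyl group orders the positive roots $\beta_1,\beta_2,\dots$ and gives root vectors $E_\beta,F_\beta$. The algebras $u_q(\fg)$ and $u_q(\fb)$ are obtained by imposing $K_i^n=1$ and $E_\beta^n=F_\beta^n=0$. Let $u^+\subset u_q(\fb)$ be the subalgebra generated by the $E_i$. We use three standard facts.
\begin{enumerate}[(F1)]
\item The ordered monomials in the $E_\beta$ with exponents less than $n$ form a basis of $u^+$. For $k<l$, the element $E_{\beta_l}E_{\beta_k}-q^{(\beta_k,\beta_l)}E_{\beta_k}E_{\beta_l}$ is a combination of ordered monomials in $E_{\beta_{k+1}},\dots,E_{\beta_{l-1}}$ \cite[\S9]{DP93}.
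\item The $K_i^{\pm n}$ and $E_\beta^n$ generate a central Hopf subalgebra of $U_q(\fb)$, which is independent of the reduced word \cite{DKP92,DP93}.
\item The algebra $u^+$ is the Nichols algebra of the diagonal braiding $(q_{ij})$ \cite[Theorem 5.1]{AS10}.
\end{enumerate}

\subsection{Quivers and path algebras}
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver. Paths in $\kk Q$ are read from left to right, so $a=e_{sa}ae_{ta}$ for an arrow $a$. We identify a vertex $v$ with $e_v$, and $\kk Q_0$ with the algebra of functions on $Q_0$. An action is \emph{filtered} if it preserves $\kk Q_0$ and $\kk Q_0\oplus\kk Q_1$. It is \emph{graded} if it preserves $\kk Q_0$ and $\kk Q_1$.

\subsection{Representation type}
Here $\kk$ is algebraically closed and $\Lambda$ is a finite-dimensional algebra. By Drozd's theorem, $\Lambda$ is of finite, tame or wild type \cite{CB88}. We call $\Lambda$, or its module category, \emph{uniserial of length $r$} if each block is Morita equivalent to the path algebra of an oriented cycle modulo all paths of length $r$. Such algebras are Nakayama algebras, and so have finite type. We collect the criteria that we need, all of a familiar kind.

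\begin{lemma}\label{lem:type}
\begin{enumerate}[(a)]
\item Let $n\ne0$ in $\kk$. If $\Lambda$ is generated by finitely many units which commute up to scalars and whose $n$th powers are scalars, then $\Lambda$ is semisimple.
\item Let $z\Lambda=\Lambda z$ and $z^r=0$ with $r\ge2$. If $\Lambda/z\Lambda$ is semisimple of dimension $(\dim\Lambda)/r$, then $\Lambda$ is uniserial of length $r$.
\item Let $\fI$ be a nilpotent ideal. If some $\fI^k/\fI^{k+1}$ is a free left $\Lambda/\fI$-module of rank $w\ge3$, then $\Lambda$ is wild.
\item If $\dim\Ext^1(M,M)>2\dim\End(M)$ for some semisimple module $M$, then $\Lambda$ is wild.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescale the generators so that their $n$th powers are $1$. They then generate a group whose order divides a power of $n$, and Maschke's theorem applies.

(b) The radical is $z\Lambda$. Each of the $r$ radical layers is generated on either side by a power of $z$. By counting dimensions, it is free of rank one over $\Lambda/z\Lambda$ on either side. Thus $\rad/\rad^2$ is the regular bimodule twisted by an automorphism, and the quiver of $\Lambda$ is a union of oriented cycles. Freeness of the last layer shows that every indecomposable projective has Loewy length $r$.

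(c) We may assume $\fI^{k+1}=0$. Put $\bar\Lambda=\Lambda/\fI$, $\delta=\dim\bar\Lambda$ and $P=\Lambda^m$. The surjective module maps $f\colon\fI^kP\to\bar\Lambda^m$ form a variety of dimension $wm^2\delta$. Let $M_f=P/\ker f$. As $\ker f\subset\rad P$, an isomorphism $M_f\cong M_{f'}$ lifts to an automorphism of $P$. Automorphisms of $P$ act on $\fI^kP$ through $GL_m(\bar\Lambda)$. So the maps $f$ giving one isomorphism class lie in one orbit of $GL_m(\bar\Lambda)\times GL_m(\bar\Lambda)$, which has dimension at most $2m^2\delta$.

If $\Lambda$ is not wild, its modules of dimension $d$ are covered up to isomorphism by finitely many algebraic families with at most $d$ parameters. Since $\dim M_f\le m\dim\Lambda$, this gives $wm^2\delta\le2m^2\delta+m\dim\Lambda$. This inequality fails for large $m$.

(d) Place the multiplicities of the simple summands of $M$ on both halves of the separated quiver of $\Lambda$. The Tits form takes the negative value $2\dim\End(M)-\dim\Ext^1(M,M)$ on this vector. Hence the separated quiver is wild, and so is $\Lambda/\rad^2\Lambda$ (see \cite[\S X.2]{ARS95} and \cite[\S3]{Cib97}).
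\end{proof}

\section{Parametrizing actions}
\subsection{Actions of pointed Hopf algebras on path algebras}
Fix a presentation $H=\tH/\langle R\rangle$. Write $A=\kk Q$ and $S=\kk Q_0$.

\begin{definition}\label{def:datum}
An \emph{action datum} consists of an action of $G$ on $A$ by automorphisms, a linear map $\gamma\colon N\to A$, and a linear map $N\otimes\kk Q_1\to A$ written $x\otimes a\mapsto\sigma_x(a)$. For $x\in N_{g,h}$ we require
\begin{enumerate}
\item[$(\gamma)$] $(g\cdot e_v)\,\gamma(x)\,(h\cdot e_v)=0$ for all $v\in Q_0$;
\item[$(\sigma)$] $\sigma_x(a)\in(g\cdot e_{sa})\,A\,(h\cdot e_{ta})$ for all $a\in Q_1$.
\end{enumerate}
We extend both maps to $C$ by $\gamma(g)=1$ and $\sigma_g(a)=g\cdot a$.
\end{definition}

\begin{proposition}\label{prop:free}
(a) For any action datum, $\gamma\colon C\to A$ has a convolution inverse $\bar\gamma$. The maps $\sigma_c$ extend uniquely to a Hopf action $f\mapsto\sigma_f$ of $\tH$ on $A$ in which $G$ acts as given and $N$ annihilates $S$. A second Hopf action of $\tH$ is defined by
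\begin{equation}\label{eq:action}
c\cdot a=\bar\gamma(c_1)\,\sigma_{c_2}(a)\,\gamma(c_3)\qquad(c\in C,\ a\in A).
\end{equation}

\noindent(b) Each Hopf action of $\tH$ on $A$ is given by \eqref{eq:action} for exactly one action datum.
\end{proposition}

\begin{proof}
Fix the action of $G$. Let $\cA=\Hom_\kk(C,A)$ be the convolution algebra, and $\cA^+$ the ideal of maps vanishing on $\kk G$. The ideal $(\cA^+)^{k+1}$ vanishes on the $k$th term of the coradical filtration. So each element of $1+\cA^+$ is inverted by a geometric series.

Define an algebra map $p\colon A\to\cA$ by $p(a)(c)=\pi(c)\cdot a$, and put $p_v=p(e_v)$. Since $N$ is adjoined freely in $\tH$, the rule $\rho(a)(c)=c\cdot a$ identifies Hopf actions of $\tH$ extending that of $G$ with algebra maps $\rho\colon A\to\cA$ congruent to $p$ modulo $\cA^+$.

For $b\in\cA$ and $x\in N_{g,h}$ we have $(p_vbp_w)(x)=(g\cdot e_v)b(x)(h\cdot e_w)$. Write $\sigma(a)\in\cA$ for $c\mapsto\sigma_c(a)$. Then conditions $(\gamma)$ and $(\sigma)$ say that
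\begin{equation}\label{eq:normal}
p_v\gamma p_v=p_v,\qquad \sigma(a)=p_{sa}\sigma(a)p_{ta}.
\end{equation}

(a) We have $\gamma\in1+\cA^+$, so $\gamma$ is invertible. By \eqref{eq:normal} and the universal property of $\kk Q$, the map $\sigma$ extends uniquely to an algebra map $A\to\cA$ with $\sigma(e_v)=p_v$. It is congruent to $p$ modulo $\cA^+$, and so is its conjugate $\rho=\gamma^{-1}\sigma(-)\gamma$.

(b) Given $\rho$, set
\[
b=\sum_v\rho(e_v)p_v\in1+\cA^+,\qquad\gamma=b^{-1}.
\]
Then $\rho(e_v)b=\rho(e_v)p_v=bp_v$. Hence $\gamma\rho(e_v)\gamma^{-1}=p_v$, and $p_v\gamma p_v=\gamma\rho(e_v)p_v=p_v$. The algebra map $\sigma=\gamma\rho(-)\gamma^{-1}$ sends $e_v$ to $p_v$. So \eqref{eq:normal} holds, and we have an action datum giving $\rho$.

For uniqueness, any action datum giving $\rho$ satisfies
\[
\sum_v\rho(e_v)p_v=\gamma^{-1}\sum_vp_v\gamma p_v=\gamma^{-1}.
\]
This determines $\gamma$, and therefore $\sigma$.
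\end{proof}

To impose relations, we need \eqref{eq:action} on all of $\tH$. Define two further $\tH$-module structures on $A$ by
\[
c\star a=\sigma_{c_1}(a)\gamma(c_2),\qquad c\diamond a=\bar\gamma(c_1)\sigma_{c_2}(a)\qquad(c\in C).
\]
In both, $G$ acts as given. Extend $\gamma$ and $\bar\gamma$ to $\tH$ by $\gamma(f)=f\star1$ and $\bar\gamma(f)=f\diamond1$.

\begin{lemma}\label{lem:extend}
For all $f\in\tH$ and $a\in A$ we have
\begin{equation}\label{eq:all}
f\cdot a=\bar\gamma(f_1)\,\sigma_{f_2}(a)\,\gamma(f_3).
\end{equation}
If $\Delta(f)=1\otimes f+f\otimes g$ with $g\in G$, then
\begin{equation}\label{eq:skew}
f\cdot a=\sigma_f(a)+a\gamma(f)-\gamma(f)(g\cdot a).
\end{equation}
Both statements also hold in any quotient bialgebra of $\tH$ through which $\sigma$ and the submodules $\tH\star1$ and $\tH\diamond1$ factor.
\end{lemma}

\begin{proof}
Since $\sigma$ is a Hopf action, \eqref{eq:action} gives
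\[
c\cdot(bab')=(c_1\diamond b)\,\sigma_{c_2}(a)\,(c_3\star b')\qquad(c\in C).
\]
So the multiplication map $(A,\diamond)\otimes(A,\sigma)\otimes(A,\star)\to(A,\cdot)$ commutes with $C$, and hence with $\tH$. Evaluating on $1\otimes a\otimes1$ gives \eqref{eq:all}, in $\tH$ or in a quotient as described. For skew-primitive $f$, the case $a=1$ gives $\bar\gamma(f)=-\gamma(f)$, and \eqref{eq:skew} follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H=\tH/\langle R\rangle$ be a pointed Hopf algebra and $Q$ a finite quiver.

\noindent(a) Formula \eqref{eq:action} gives a bijection between Hopf actions of $H$ on $\kk Q$ and action data such that
\begin{equation}\label{eq:R}
\bar\gamma(f_1)\,\sigma_{f_2}(a)\,\gamma(f_3)=0\qquad\text{for all }f\in R,\ a\in Q_0\cup Q_1.
\end{equation}

\noindent(b) The action is filtered if and only if the action of $G$ is filtered, $\gamma(N)\subset\kk Q_0$, and $\sigma_x(Q_1)\subset\kk Q_0\oplus\kk Q_1$ for all $x\in N$. The same holds for graded actions, with $\kk Q_1$ in place of $\kk Q_0\oplus\kk Q_1$.

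\noindent(c) For filtered data, the maps $\gamma,\bar\gamma$ on $\tH$ take values in $\kk Q_0$. They depend only on $\gamma|_N$ and the permutation action of $G$ on $Q_0$. The equations \eqref{eq:R} with $a\in Q_0$ say exactly that these two define an action of $H$ on $\kk Q_0$.
\end{theorem}

\begin{proof}
(a) An action of $\tH$ factors through $H$ if and only if $R\cdot A=0$. Since $R$ is a coideal, the elements of $A$ annihilated by $R$ form a subalgebra. It therefore suffices to test vertices and arrows. Now apply Proposition \ref{prop:free} and \eqref{eq:all}.

(b) Sufficiency is clear from \eqref{eq:action}. Conversely, if the action preserves $S$, then $\sum_v\rho(e_v)p_v$ takes values in $S$, and so does its inverse $\gamma$. The assertion about $\sigma$ follows from $\sigma(a)=\gamma\rho(a)\gamma^{-1}$.

(c) For $c\in C$ and $\phi\in S$ we have $\sigma_c(\phi)=\pi(c)\cdot\phi$. So $S$ is a submodule for $\sigma$, $\star$ and $\diamond$, and these three submodules do not depend on the values of $\sigma$ on arrows. The last assertion is (a) for the quiver without arrows.
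\end{proof}

\begin{example}\label{ex:unfiltered}
Let $Q$ be a single arrow $a\colon1\to2$ and let $H=T(r,n)$. Let $g$ fix the vertices and send $a$ to $\chi(g)a$. Take $\gamma(x)=a$ and $\sigma_x=0$. Then $x\cdot e_1=a=-x\cdot e_2$ and $x\cdot a=0$, which is an action of $H$. Here $x$ annihilates no idempotent other than $0$ and $1$. In a filtered action on this algebra, $g$ fixes the vertices, so $(\gamma)$ forces $x\cdot e_1=0$. Thus our action is not conjugate to a filtered one.
\end{example}

\subsection{Actions of algebras of Cartan type}
For $U(\cD,\lambda)$ we write $\gamma_i=\gamma(x_i)$ and $\sigma_i=\sigma_{x_i}$. We write $r_{ij}(\sigma)$ for the polynomial $r_{ij}$ evaluated at $\sigma_i,\sigma_j$. The formulas above become
\begin{equation}\label{eq:xi}
\begin{gathered}
x_i\cdot a=\sigma_i(a)+a\gamma_i-\gamma_i(g_i\cdot a),\\
x_i\star a=\sigma_i(a)+a\gamma_i,\qquad x_i\diamond a=\sigma_i(a)-\gamma_i(g_i\cdot a).
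\end{gathered}
\end{equation}

\begin{theorem}\label{thm:cartan}
Consider an action datum in which $G$ permutes the $e_v$, and put $\kappa_{ij}=\gamma(r_{ij})-\lambda_{ij}$.

\noindent(a) It defines an action of $U(\cD,\lambda)$ if and only if
\begin{gather}
h\cdot\gamma_i=\chi_i(h)\gamma_i,\qquad h\sigma_ih^{-1}=\chi_i(h)\sigma_i\qquad(h\in G),\label{eq:equiv}\\
r_{ij}(\sigma)(a)=\kappa_{ij}(g_{ij}\cdot a)-a\kappa_{ij}\qquad(i\ne j,\ a\in Q_0\cup Q_1).\label{eq:serre}
\end{gather}

\noindent(b) If the datum is filtered, then $\kappa_{ij}=c_{ij}\gamma_i^{1-a_{ij}}\gamma_j-\lambda_{ij}$, and \eqref{eq:serre} on vertices says that
\begin{equation}\label{eq:vertex}
\kappa_{ij}(v)=0\quad\text{or}\quad g_{ij}v=v\qquad\text{for each }v\in Q_0.
\end{equation}

\noindent(c) If $q_{ii}$ has order $r$, then $x_i^r$ is zero in a filtered action of $U(\cD,\lambda)$ if and only if
\begin{equation}\label{eq:power}
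\sigma_i^r(a)=\gamma_i^r(g_i^r\cdot a)-a\gamma_i^r\qquad(a\in Q_0\cup Q_1).
\end{equation}
\end{theorem}

\begin{proof}
The operator $hx_ih^{-1}$ is given by the first formula of \eqref{eq:xi} for the pair $(h\cdot\gamma_i,\,h\sigma_ih^{-1})$. This pair satisfies $(\gamma)$ and $(\sigma)$, since $G$ is abelian and permutes the $e_v$. By the uniqueness in Proposition \ref{prop:free}, the action factors through $\overline H$ if and only if \eqref{eq:equiv} holds. In that case $\sigma$, $\star$ and $\diamond$ also factor through $\overline H$. By \eqref{eq:skew}, the element $r_{ij}-\lambda_{ij}(1-g_{ij})$ then acts as the skew derivation
\[
a\mapsto r_{ij}(\sigma)(a)+a\kappa_{ij}-\kappa_{ij}(g_{ij}\cdot a).
\]
This proves (a).

In the filtered case, $x_i\star\phi=\phi\gamma_i$ on the commutative algebra $S$. So $\gamma$ evaluates any polynomial in the $x_i$ at the $\gamma_i$, which gives the formula for $\kappa_{ij}$. On $S$, equation \eqref{eq:serre} reads $\kappa_{ij}(g_{ij}\cdot\phi-\phi)=0$ for all $\phi$, and this is \eqref{eq:vertex}. Part (c) is \eqref{eq:skew} for $f=x_i^r$.
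\end{proof}

In rank one, these are the conditions found in \cite[\S3]{KO21}.

For a filtered action, \eqref{eq:equiv} says that $\gamma_i(hv)=\chi_i(h)^{-1}\gamma_i(v)$. This implies $(\gamma)$, because $q_{ii}\ne1$. On an orbit $X\subset Q_0$ with stabilizer $L$, the function $\gamma_i$ is therefore either zero or nowhere zero. In the second case we call $i$ \emph{active} on $X$. This is possible only if $\chi_i(L)=1$, and $\gamma_i|_X$ is then determined by one nonzero value.

\subsection{Actions of $U_q(\fb)$ and $u_q(\fb)$}
We regard subsets of $I$ as subdiagrams of the Dynkin diagram.

\begin{theorem}\label{thm:Ub}
(a) Hopf actions of $U_q(\fb)$ on $\kk Q_0$ correspond to permutation actions of $G$ together with the following data on each orbit, with base point $v$ and stabilizer $L$: a subset $J\subset I$ of active nodes, and arbitrary scalars $\gamma_i(v)\in\kk^\times$ for $i\in J$. The conditions are:
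\begin{enumerate}[(i)]
\item $\chi_i(L)=1$ for all $i\in J$;
\item each connected component of $J$ is a single node, or a pair $\{i,j\}$ of type $A_2$ with $q_i^3=1$ and $K_i^2K_j,\,K_iK_j^2\in L$.
\end{enumerate}

\noindent(b) The filtered extensions to $\kk Q$ are given by the filtered data satisfying \eqref{eq:equiv} and \eqref{eq:serre} on arrows. Here $\kappa_{ij}=3\gamma_i^2\gamma_j$ on the orbits where $\{i,j\}$ is a component of $J$, and $\kappa_{ij}=0$ on all other orbits.
\end{theorem}

\begin{proof}
We solve \eqref{eq:vertex} on one orbit. If $i,j$ are not adjacent, then $c_{ij}=0$. So $\kappa_{ij}=0$ unless $i,j$ are adjacent and both active.

Suppose they are, and label them so that $a_{ij}=-1$. Then $q_i=q_j^m$ with $m=-a_{ji}\in\{1,2,3\}$. Since $c_{ij}=(1-q_i^{-1})(1-q_i)\ne0$, condition \eqref{eq:vertex} gives $K_i^2K_j\in L$. Applying $\chi_i$ and $\chi_j$, we obtain
\[
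q_i^3=1,\qquad q_j^2=q_i^2.
\]
For $m=2$ this gives $q_j^2=1$, and for $m=3$ it gives $q_j^4=q_j^9=1$. Both are excluded. Hence $m=1$ and $c_{ij}=3$, and by symmetry $K_iK_j^2\in L$.

Suppose that a third active node $k$ is adjacent to $j$. It is not adjacent to $i$, since the diagram is a tree, and its edge to $j$ is simple by what we just proved. Then $\chi_k(K_i^2K_j)=q_j^{-1}\ne1$, contrary to (i). The same applies with $i$ and $j$ exchanged, so (ii) is necessary. Conversely, (ii) clearly implies \eqref{eq:vertex}. Part (b) now follows from Theorem \ref{thm:cartan}.
\end{proof}

Now let $q$ have order $n$ as in Section \ref{sec:qg}. Let $Z$ be the subalgebra of $U_q(\fb)/\langle K_i^n-1\rangle$ generated by the $E_\beta^n$. By (F2) it is a Hopf subalgebra, and its coradical is $\kk1$. Its characters form a group under convolution.

\begin{corollary}\label{cor:small}
Consider a filtered action of $U_q(\fb)$ on $\kk Q$ in which every $K_i^n$ is the identity.

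\noindent(a) The action on $\kk Q_0$ factors through $u_q(\fb)$.

\noindent(b) Suppose that no orbit has two adjacent active nodes, which is automatic for $n>3$. Let $\xi_v$ be the character of $Z$ obtained by substituting $\gamma_i(v)$ for $E_i$. The action on $\kk Q$ factors through $u_q(\fb)$ if and only if
\[
\sigma_z(a)=(\xi_{sa}\,\xi_{ta}^{-1})(z)\,a\qquad\text{for all }z\in Z,\ a\in Q_1.
\]
\end{corollary}

\begin{proof}
(a) Apply Proposition \ref{prop:free} to $S$ with $C=Z$ and the trivial group. Condition $(\gamma)$ forces $\gamma(N)=0$. So in any Hopf action on $S$, the algebra $Z$ acts through its counit.

(b) All $\kappa_{ij}$ vanish, so the $\sigma_i$ satisfy the Serre relations. So do the operators $E_i\star$ and $E_i\diamond$ on $S$: on each orbit, nonadjacent ones commute and one of any two adjacent ones is zero. Hence \eqref{eq:all} holds in $U_q(\fb)/\langle K_i^n-1\rangle$.

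For $z\in Z$ we have $\gamma(z)(v)=\xi_v(z)$, and \eqref{eq:all} with $a=1$ gives $\bar\gamma(z)(v)=\xi_v^{-1}(z)$. By the proof of (a) applied to the action $\sigma$, each $\sigma_z$ is an $S$-bimodule map. Therefore
\[
z\cdot a=\xi_{sa}^{-1}(z_1)\,\sigma_{z_2}(a)\,\xi_{ta}(z_3).
\]
This equals $\varepsilon(z)a$ for all $z$ exactly when the stated condition holds.
\end{proof}

When $n=3$ and an active pair occurs, the criterion for arrows is \eqref{eq:R} for lifts of the $E_\beta^3$ to $\tH$. We do not give a shorter form of it.

\subsection{Actions of $U_q(\fg)$ and $u_q(\fg)$}
The families of actions on vertices which exist for $\fsl_2$ disappear in higher rank, for every $q$.

\begin{theorem}\label{thm:Ug}
Let $\fg$ have rank at least two.

\noindent(a) Every Hopf action of $U_q(\fg)$ on $\kk Q_0$ factors through $U_q(\fg)/\langle E_i,F_i,K_i^2-1\rangle=\kk(\ZZ/2\ZZ)^I$. Every action of $u_q(\fg)$ on $\kk Q_0$ is trivial.

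\noindent(b) Filtered actions on $\kk Q$ are the module structures on $V=\kk Q_0\oplus\kk Q_1$ which extend such an action and satisfy
\[
K_i(e_vVe_w)\subset e_{K_iv}Ve_{K_iw},\qquad x_{\pm i}(e_vVe_w)\subset e_vVe_{K_iw}.
\]
\end{theorem}

\begin{proof}
Work on an orbit with stabilizer $L$. By \eqref{eq:link} we have $g_{-j,i}=K_iK_j$ and
\[
\kappa_{-j,i}=(1-q_{ij})\gamma_{-j}\gamma_i-\delta_{ij}(q_i-q_i^{-1})^{-1}.
\]
Suppose that $i$ or $-i$ is active, so that $\chi_i(L)=1$. Let $j$ be adjacent to $i$. Since $q_{ij}$ is $q_i^{-1}$ or $q_j^{-1}$, we have $\chi_i(K_j^2)=q_{ij}^2\ne1$, and so $K_j^2\notin L$. By \eqref{eq:vertex} we get $\kappa_{-j,j}=0$. Hence both $j$ and $-j$ are active, and $\chi_j(L)=1$.

Now one of $\kappa_{-j,i}$ and $\kappa_{-i,j}$ is nonzero, so $K_iK_j\in L$. Applying $\chi_i$ and $\chi_j$ gives $q_i^{2+a_{ij}}=q_j^{2+a_{ji}}=1$. One of these exponents is $1$, a contradiction.

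Thus all $\gamma_{\pm i}$ vanish, so $E_i$ and $F_i$ annihilate $S$. By \eqref{eq:link}, so does $K_i^2-1$. For $u_q(\fg)$ we also have $K_i^n=1$ with $n$ odd. This proves (a), and (b) is Theorem \ref{thm:main} with $\gamma|_N=0$.
\end{proof}

For generic $q$, nothing like Example \ref{ex:unfiltered} occurs. The next result includes $\fg=\fsl_2$. It is an analogue of the results of \cite[\S3]{EKW21} for semisimple Hopf algebras.

\begin{corollary}\label{cor:generic}
Let $\kk=\CC$, let $q$ not be a root of unity, and let $Q$ be acyclic. Every Hopf action of $U_q(\fg)$ on $\kk Q$ is conjugate, by an algebra automorphism, to a graded action.
\end{corollary}

\begin{proof}
We first show that the radical $\fr$ of $A$ is stable. The group $G$ preserves $\fr$, and it permutes the primitive idempotents of $A/\fr$ in a way that preserves numbers of arrows. An arrow $a$ with $sa=K_i\,ta$ would therefore produce an oriented cycle. So there is no such arrow, and $(\sigma)$ gives $\sigma_{\pm i}(a)\in\fr$ for all arrows $a$. By \eqref{eq:xi} we get $x_{\pm i}\cdot a\in\fr$, and the Leibniz rule shows that $\fr$ is stable.

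Each $\chi_i$ has infinite order, so no node is active on $A/\fr$. Let $A'$ be the set of elements of $A$ annihilated by all $x_{\pm i}$. It is a $G$-stable subalgebra on which $K_i^2=1$. Finite-dimensional $U_q(\fg)$-modules are semisimple \cite[5.17 and 6.26]{Jan96}, so $A'$ maps onto $A/\fr$. In characteristic zero, a finite group of automorphisms stabilizes some subalgebra complementary to the radical \cite{Taf57}. We apply this to $A'$. By the Wedderburn--Malcev theorem, we may conjugate the action so that this subalgebra is $S$.

Choose a $U_q(\fg)$-linear section $\iota$ of $\fr\to\fr/\fr^2$, and put $\iota'(m)=\sum_{v,w}e_v\iota(e_vme_w)e_w$. This is a section of $S$-bimodules. It is still $U_q(\fg)$-linear, because $G$ permutes the $e_v$ and $x_{\pm i}\cdot(e_vme_w)=e_v(x_{\pm i}\cdot m)e_{K_iw}$. The automorphism of $A$ which fixes $S$ and sends each arrow $a$ to $\iota'(a+\fr^2)$ gives the required conjugation.
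\end{proof}

\section{Bimodule categories}
\subsection{Quivers with relations}
Let $S=\kk^X$ and $S'=\kk^{X'}$ be $H$-module algebras, with $X$ and $X'$ finite. Their associated maps are $\gamma,\bar\gamma\colon\tH\to S$ and $\gamma',\bar\gamma'\colon\tH\to S'$. Let $\cB$ be the category of finite-dimensional $S$-$S'$-bimodules in $\rep(H)$.

\begin{notation}
Choose a basis of each $N_{g,h}$. The quiver $\cQ$ has vertex set $X\times X'$. At each vertex $(v,w)$ it has
\begin{itemize}
\item an arrow to $(gv,gw)$ labelled $g$, for each $g\in G$;
\item an arrow to $(gv,hw)$ labelled $x$, for each basis element $x$ of $N_{g,h}$.
\end{itemize}
We compose the arrows of $\cQ$ from right to left, like linear maps. Its vertices span $D=S\otimes S'$. Let $[c]$ be the sum of the arrows labelled $c$. After imposing $[1]=1$ and $[g][h]=[gh]$, this extends to an algebra map $f\mapsto[f]$ on $\tH$. Let $\Gamma$ be the quotient of $\kk\cQ$ by these relations and
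\begin{equation}\label{eq:Gamma}
\bigl(\bar\gamma(f_1)\otimes\gamma'(f_3)\bigr)\,[f_2]=0\qquad(f\in R).
\end{equation}
\end{notation}

If $G$ is finitely generated and $N$ is finite-dimensional, finitely many arrows generate $\Gamma$.

\begin{theorem}\label{thm:quiver}
For every pointed Hopf algebra $H$, the category $\cB$ is equivalent to the category of finite-dimensional $\Gamma$-modules.
\end{theorem}

\begin{proof}
Let $M$ be a finite-dimensional $S$-$S'$-bimodule. Then $S\oplus S'\oplus M$ is the path algebra of a quiver whose arrows all go from $X$ to $X'$. Making $M$ an object of $\cB$ amounts to extending the given action on $S\times S'$ to a graded action on this path algebra.

By Theorem \ref{thm:main}, such an extension is given by an action of $G$ and operators $\sigma_x$ on $M$. The requirement that $G$ act by automorphisms, together with $(\sigma)$, says that the spaces $e_vMe_w$ form a representation of $\cQ$. In it, $[f]$ acts as $\sigma_f$. The equations \eqref{eq:R} hold on vertices by hypothesis, and on arrows they are \eqref{eq:Gamma}.

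Finally, for $c\in C$ and $m\in M$ we have
\[
c\cdot m=\bar\gamma(c_1)\sigma_{c_2}(m)\gamma'(c_3),\qquad\sigma_c(m)=\gamma(c_1)(c_2\cdot m)\bar\gamma'(c_3).
\]
So a bimodule map commutes with $H$ if and only if it commutes with all $\sigma_c$.
\end{proof}

For algebras of Cartan type, each $G$-orbit spans an $H$-stable factor of $S$. From now on we assume that $X$ and $X'$ are single orbits, with stabilizers $L,L'$ and active sets $J,J'$. The quiver can then be made smaller.

\begin{corollary}\label{cor:slice}
Let $H=U(\cD,\lambda)$ and fix $v\in X$. Then $\cB$ is equivalent to the category of finite-dimensional spaces $W=\bigoplus_{w\in X'}W_w$ equipped with an action of $L$ satisfying $lW_w=W_{lw}$ and with maps $\sigma_i\colon W_w\to W_{g_iw}$, such that
\[
l\sigma_i=\chi_i(l)\sigma_il\quad(l\in L),\qquad r_{ij}(\sigma)=\kappa_{ij}(v)g_{ij}-\kappa'_{ij}.
\]
If $q_{ii}$ has order $r$ and we add the relation $x_i^r=0$ to $H$, the additional relation is $\sigma_i^r=\gamma_i(v)^rg_i^r-(\gamma_i')^r$.
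\end{corollary}

\begin{proof}
By the equations on vertices, the group elements occurring with nonzero coefficient lie in $L$. Send $M$ to $W=e_vM$. The inverse sends $W$ to $\kk G\otimes_{\kk L}W$, where $h\otimes W_w$ is placed at $(hv,hw)$ and $\sigma_i(h\otimes m)=\chi_i(h)^{-1}h\otimes\sigma_i(m)$. Conjugation by $G$ multiplies each of the relations \eqref{eq:serre} and \eqref{eq:power} by a scalar. So they hold on $M$ as soon as they hold on $e_vM$.
\end{proof}

In particular, if no $q_i$ is a cube root of unity, the category $\cB$ for $U_q(\fb)$ depends only on the $G$-sets $X$ and $X'$. This extends the independence statement of \cite[\S4.4]{KO21} to all ranks.

\subsection{Bimodules for Taft algebras and $u_q(\fg)$}
For the rest of the paper $H$ is one of $T(r,n)$, $u_q(\fg)$, $u_q(\fb)$, and $G$ is its finite group of grouplike elements. The bimodule axiom says that $\cB$ is the module category of the diagonal crossed product $\Lambda=D\otimes H$ (see \cite{HN99}), in which
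\begin{equation}\label{eq:cross}
f\,(\phi\otimes\psi)=(f_1\cdot\phi\otimes f_3\cdot\psi)\,f_2\qquad(f\in H,\ \phi\in S,\ \psi\in S').
\end{equation}
Since the antipode is bijective, $\Lambda=DH=HD$. We view $S$ and $S'$ as subalgebras of $D$. The operator $\sigma_i$ is the action of the element
\begin{equation}\label{eq:sigmaL}
\sigma_i=x_i-\gamma_i'+\gamma_ig_i\in\Lambda,\qquad\text{and}\qquad\sigma_i(\phi\otimes\psi)=(\phi\otimes g_i\cdot\psi)\sigma_i .
\end{equation}
All relations found above hold in $\Lambda$, since $\Lambda$ is itself an object of $\cB$. The characters of $G/L$ and $G/L'$ give bases of $S$ and $S'$ consisting of $G$-eigenvectors. These are units with $n$th power $1$, and they commute up to scalars with $G$ and with the $\sigma_i$.

\begin{theorem}\label{thm:taft}
Let $H=T(r,n)$, with $\kk$ algebraically closed and $n\ne0$ in $\kk$. Write $\gamma,\gamma'$ for $\gamma(x),\gamma'(x)$. Each block of $\cB$ is semisimple or uniserial of length $r$, according to whether $\sigma$ is invertible on it or not. The category $\cB$ is semisimple if and only if $\gamma^n\ne(\gamma')^n$.
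\end{theorem}

\begin{proof}
The functions $\tau=\gamma^r$ and $\tau'=(\gamma')^r$ are constant. The subalgebra $\Lambda_0=D\otimes\kk G$ is semisimple by Lemma \ref{lem:type}(a). We have $\sigma\Lambda_0=\Lambda_0\sigma$, the algebra $\Lambda$ is free over $\Lambda_0$ on $1,\sigma,\dots,\sigma^{r-1}$, and $\sigma^r=\tau g^r-\tau'$.

If $\tau=\tau'=0$, Lemma \ref{lem:type}(b) applies with $z=\sigma$. If exactly one of $\tau,\tau'$ is zero, then $\sigma^n$ is a nonzero scalar and Lemma \ref{lem:type}(a) applies.

If both are nonzero, then $g^r$ acts trivially on $X$ and $X'$ by \eqref{eq:power}, so it is central in $\Lambda$. Thus $\Lambda$ is the product of the nonzero algebras $\Lambda/\langle g^r-\zeta\rangle$ with $\zeta^{n/r}=1$. By the same two criteria, such a factor is semisimple if $\tau\zeta\ne\tau'$, and uniserial of length $r$ otherwise. The second case occurs for some $\zeta$ exactly when $\tau^{n/r}=(\tau')^{n/r}$.
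\end{proof}

The question in \cite[\S4.5]{KO21} asks whether the blocks on which $\sigma$ is invertible are semisimple, so its answer is yes.

For $u_q(\fg)$ of rank at least two, Theorem \ref{thm:Ug} gives $S=S'=\kk$. Then $\cB=\rep(u_q(\fg))$, which is wild \cite[\S4]{FW10}. For $u_q(\fsl_2)$ we write $\pm$ for the indices $\pm1$, and put
\[
\lambda=(q-q^{-1})^{-1},\qquad\kappa=(1-q^2)\gamma_+\gamma_--\lambda,\qquad\tau_\pm=\gamma_\pm^n\in\kk .
\]
If $|X|=1$, then $\gamma_\pm=0$ and $\kappa=-\lambda$. Otherwise $K^2$ moves $X$, since $n$ is odd. Then $\kappa=0$ by \eqref{eq:vertex}, so $\gamma_\pm\ne0$ and $|X|=n$.

\begin{theorem}\label{thm:sl2}
For $H=u_q(\fsl_2)$, the category $\cB$ is
\begin{enumerate}[(a)]
\item tame if $|X|=|X'|=1$;
\item uniserial of length $n$, with $n$ simple objects, if $\{|X|,|X'|\}=\{1,n\}$;
\item semisimple with $n$ simple objects if $|X|=|X'|=n$ and $\tau_+\ne\tau'_+$;
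\item wild if $|X|=|X'|=n$ and $\tau_+=\tau'_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a) we have $\cB=\rep(u_q(\fsl_2))$, which is tame \cite{Sut94,Xia97}. An $S$-$S'$-bimodule over $H$ is an $S'$-$S$-bimodule over $H^{\mathrm{cop}}$. Moreover $H^{\mathrm{cop}}\cong H$ by $E\leftrightarrow F$ and $K\mapsto K^{-1}$. So in the other cases we may assume $|X|=n$. By Corollary \ref{cor:slice}, $\cB$ then consists of the representations of the quiver with vertices $X'$ and arrows $\sigma_\pm\colon w\to Kw$, subject to
\begin{equation}\label{eq:sl2}
\sigma_-\sigma_+-q^2\sigma_+\sigma_-=-\kappa',\qquad\sigma_\pm^n=\tau_\pm-\tau'_\pm .
\end{equation}
From $\kappa=0$ we get
\begin{equation}\label{eq:tt}
(q^2-1)^n\tau_+\tau_-=-\lambda^n .
\end{equation}

(b) Here $-\kappa'=\lambda$ and $\tau'_\pm=0$, so $\sigma_+$ is invertible. Replace the generator $\sigma_-$ by $z=\lambda+(q^2-1)\sigma_+\sigma_-$. The first relation becomes $z\sigma_+=q^2\sigma_+z$. Applying the $q$-binomial theorem to $(q^2-1)\sigma_-=\sigma_+^{-1}z-\lambda\sigma_+^{-1}$ gives
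\[
(q^2-1)^n\sigma_-^n=\tau_+^{-1}(z^n-\lambda^n).
\]
By \eqref{eq:tt}, the relation $\sigma_-^n=\tau_-$ becomes $z^n=0$. The algebra thus has dimension $n^2$, and its quotient by $z$ is $\kk^n$. Lemma \ref{lem:type}(b) applies.

In (c) and (d) we have $\kappa'=0$, and \eqref{eq:tt} holds for both orbits. Hence $\tau_+=\tau_+'$ if and only if $\tau_-=\tau_-'$.

(c) Both $\sigma_\pm$ are invertible. The operator $y=\sigma_+^{-1}\sigma_-$ preserves each $W_w$ and satisfies $y\sigma_+=q^2\sigma_+y$. Identify the spaces $W_w$ by means of $\sigma_+$. A representation then amounts to one vector space with an operator $y$ satisfying $y^n=(\tau_--\tau'_-)/(\tau_+-\tau'_+)\ne0$. So $\cB$ is the module category of $\kk^n$.

(d) The relations \eqref{eq:sl2} are admissible. Since $n\ge3$, the layer $\rad^2/\rad^3$ is free over $\kk^{X'}$ on $\sigma_+^2$, $\sigma_+\sigma_-$ and $\sigma_-^2$. Lemma \ref{lem:type}(c) applies.
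\end{proof}

For $|X|=|X'|=n$, the relations \eqref{eq:sl2} are those of the algebra $\Gamma'_T$ of \cite[\S4.6]{KO21}. Parts (c) and (d) answer the question asked there: $\Gamma'_T$ is either Morita equivalent to $\kk^n$ or wild.

\subsection{Bimodules for $u_q(\fb)$}
Put $\tau_i=\gamma_i^n$ and $\tau_i'=(\gamma_i')^n$. These are scalars, nonzero exactly for $i\in J$ and $i\in J'$ respectively.

\begin{theorem}\label{thm:borel}
Let $H=u_q(\fb)$, where $\fg$ has rank $\theta\ge2$. If $\fg=\fsl_3$ and $\tau_1\tau_2'\ne\tau_2\tau_1'$, then $\cB$ is uniserial of length $n$. In every other case $\cB$ is wild.
\end{theorem}

We divide the proof according to the active sets.

\begin{lemma}\label{lem:inactive}
If $J\cup J'\ne I$, then $\cB$ is wild.
\end{lemma}

\begin{proof}
Choose $i\notin J\cup J'$, and grade the Hopf algebra $H=\bigoplus H_k$ by the degree in $E_i$. The positive part annihilates $S$ and $S'$. By \eqref{eq:cross}, the spaces $\Lambda_k=D\otimes H_k$ therefore grade $\Lambda$, and $\Lambda$ is generated in degrees $0$ and $1$.

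The space $H_2$ is a left Hopf module over $H_0$, and so it is free. By (F1), its rank is the number of basis monomials of degree two in the root vectors involving $\alpha_i$. For $j$ adjacent to $i$, the roots $\alpha_i$ and $\alpha_i+\alpha_j$ already give three such monomials. So $\Lambda_2$ is free over $\Lambda_0$ of rank at least three. Apply Lemma \ref{lem:type}(c) to $\fI=\Lambda_{>0}$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $\theta=2$, $J=\{1\}$ and $J'=\{2\}$, with either numbering of the nodes. Then $\cB$ is uniserial of length $n$ in type $A_2$, and wild in types $B_2$ and $G_2$.
\end{lemma}

\begin{proof}
We have $E_1=\sigma_1-\gamma_1K_1$ and $E_2=\sigma_2+\gamma_2'$. Each summand $b$ of $E_1$ and each summand $b'$ of $E_2$ satisfy $bb'=q_{12}b'b$, apart from the pair $\sigma_1,\sigma_2$. Hence
\[
z:=E_1E_2-q_{12}E_2E_1=\sigma_1\sigma_2-q_{12}\sigma_2\sigma_1,
\]
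and $zD=Dz$ by \eqref{eq:sigmaL}.

For each of the two reduced words, the simple roots come first and last. By (F1), for one of the two words $E_{\alpha_1+\alpha_2}$ is a multiple of $z$, and we use that word. Let $B$ be the subalgebra spanned by the ordered monomials in the nonsimple root vectors, and $B^+$ its augmentation ideal. By (F1),
\[
E_iB^+\subset B^+E_i+B^+,\qquad B^+E_i\subset E_iB^++B^+\qquad(i=1,2).
\]
So $HB^+=B^+H$ is an ideal. Also $H$ is generated as a right $B$-module by the $|G|n^2$ products of a group element and an ordered monomial in $E_1,E_2$. By dimension it is free on them. The ideal $HB^+$ has codimension $|G|n^2$ and contains $HzH$, whose codimension is at most $|G|n^2$. The two ideals are therefore equal.

Let $\fI=\Lambda z\Lambda$. From $zD=Dz$ and $DH=HD$ we get $\fI^k=D(HzH)^k=\Lambda(B^+)^k$. Since $\Lambda$ is free as a right $B$-module, $\fI^k/\fI^{k+1}$ is a free left $\Lambda/\fI$-module of rank $\dim(B^+)^k/(B^+)^{k+1}$.

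In types $B_2$ and $G_2$, let $z'$ be the root vector of height three. The elements $z^2$, $zz'$ and $(z')^2$ are nonzero by (F1), and have heights $4$, $5$ and $6$. The part of $(B^+)^3$ of height at most six is spanned by $z^3$, whose weight differs from that of $(z')^2$. So the rank for $k=2$ is at least three, and Lemma \ref{lem:type}(c) applies.

In type $A_2$ we have $B=\kk[z]/\langle z^n\rangle$ and $z\Lambda=\Lambda z$. In $\Lambda/z\Lambda$ the elements $\sigma_1,\sigma_2$ commute up to a scalar. By \eqref{eq:power}, $\sigma_1^n=\tau_1$ and $\sigma_2^n=-\tau_2'$ are nonzero. Parts (a) and (b) of Lemma \ref{lem:type} finish the proof.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Theorem \ref{thm:borel} holds if $\theta=2$ and one of $J,J'$ equals $I$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Ub} we have $\fg=\fsl_3$ and $n=3$. Then all $q_{ij}$ equal $q^{-1}$, and $\chi_1=\chi_2$. The element $\omega=K_2K_1^{-1}$ is central in $H$, and it acts trivially on any orbit where both nodes are active.

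Let $H'$ be the algebra $H$ with the coproduct changed so that $g_1=g_2=K_1$. The braiding is unchanged, and it is a scalar multiple of the flip. By (F3), $H'$ is a Hopf algebra, and every linear change of $E_1,E_2$ is a Hopf automorphism of it. The proofs of Lemmas \ref{lem:inactive} and \ref{lem:ranktwo} apply without change to $H'$ and to $H'/\langle\omega-1\rangle$.

For these two Hopf algebras, consider the vectors $(\gamma_1(v),\gamma_2(v))$ and $(\gamma'_1(w),\gamma'_2(w))$. They depend on $v$ and $w$ only up to scalars. If they are linearly dependent, a change of basis makes one node inactive on both orbits, and the bimodule category is wild. If they are independent, a change of basis gives active sets $\{1\}$ and $\{2\}$, and the category is uniserial of length $3$.

It remains to pass from $H$ to $H'$. The element $g_2$ enters the definition of $\Lambda$ only through the rules
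\[
E_2\phi=\phi E_2+\gamma_2(\phi-g_2\cdot\phi)\,g_2,\qquad E_2\psi=(g_2\cdot\psi)E_2+\gamma_2'(\psi-g_2\cdot\psi)
\]
for $\phi\in S$ and $\psi\in S'$. Up to renumbering the nodes there are three cases.
\begin{itemize}
\item If $J'=I$ and $2\notin J$, the rules for $H$ and $H'$ coincide.
\item If $J=I$ and $2\notin J'$, then $E_2\omega^{-1}$ satisfies the rules for $H'$. Replacing $E_2$ by $E_2\omega^{-1}$ is an algebra automorphism of $H$.
\item If $J=J'=I$, then $\omega$ is central in $\Lambda$. For $\zeta^3=1$, the factor $\Lambda/\langle\omega-\zeta\rangle$ is the crossed product for $H'/\langle\omega-1\rangle$, with $\gamma_2$ replaced by $\zeta\gamma_2$.
\end{itemize}
In the first two cases, one of the products $\gamma_1(v)\gamma'_2(w)$ and $\gamma_2(v)\gamma'_1(w)$ is zero. So in all three cases, $\cB$ is wild if $\gamma_1(v)\gamma'_2(w)=\zeta\gamma_2(v)\gamma'_1(w)$ for some cube root of unity $\zeta$, and is uniserial of length $3$ otherwise. Such a $\zeta$ exists exactly when $\tau_1\tau'_2=\tau_2\tau'_1$.
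\end{proof}

\begin{lemma}\label{lem:high}
If $\theta\ge3$ and $J\cup J'=I$, then $\cB$ is wild.
\end{lemma}

\begin{proof}
We will apply Lemma \ref{lem:type}(d) to
\[
M=\Lambda\otimes_{u^+}\kk=\bigoplus_\mu M_\mu,\qquad M_\mu=\Lambda\otimes_H\kk_\mu,
\]
where $\mu$ runs over the characters of $G$. Identify $M_\mu$ with $S\otimes S'$. By \eqref{eq:cross} and \eqref{eq:sigmaL}, the group $G$ acts diagonally up to scalars, and
\begin{equation}\label{eq:Mmu}
E_i=\mu(K_i)\,E_i\otimes K_i+1\otimes E_i,\qquad\sigma_i=\bigl(\mu(K_i)\gamma_i-\gamma_i'\bigr)(1\otimes K_i).
\end{equation}

We need the following observation.
\begin{itemize}
\item[$(*)$] Each $i\in J\cap J'$ lies in a component $\{i,j\}$ of $J$ or of $J'$ with $j\notin J\cap J'$.
\end{itemize}
Indeed, components have at most two nodes by Theorem \ref{thm:Ub}. If the components of $i$ in $J$ and in $J'$ were equal, this set would have a neighbour in $I$, as $\theta\ge3$. That neighbour would lie in neither $J$ nor $J'$. So one of the two components contains a neighbour $j$ of $i$ which the other does not, and $(*)$ follows.

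\emph{Step 1: each $M_\mu$ is simple.}
A submodule is stable under $D$ and $G$. It is therefore spanned by a subset $Y\subset X\times X'$ which is stable under the diagonal action. The subgroup
\[
\{g\in G\mid(1,g)Y=Y\}=\{g\in G\mid(g,1)Y=Y\}
\]
contains $L$ and $L'$. If $j\notin J\cap J'$, the function $\mu(K_j)\gamma_j-\gamma_j'$ is nowhere zero, so the subgroup contains $K_j$ by \eqref{eq:Mmu}. For $i,j$ as in $(*)$, the element $K_iK_j^2$ lies in $L$ or $L'$, so the subgroup also contains $K_i$. It is thus all of $G$, and $Y$ is empty or equal to $X\times X'$.

\emph{Step 2: a grading of $M$.}
Let $P$ be a component of $J$. The $K_i$ with $i\in P$ act identically on $S$, since $n=3$ when $P$ is a pair. For a $G$-eigenvector $\phi\in S$, define $d_P(\phi)\in\{0,\dots,n-1\}$ by $K_i\cdot\phi=q_i^{-2d_P(\phi)}\phi$ for $i\in P$. Then
\[
E_i\cdot\phi=\bigl(1-q_i^{-2d_P(\phi)}\bigr)\gamma_i\phi\qquad(i\in P).
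\]
Multiplication by $\gamma_i$ permutes the eigenlines. It lowers $d_P$ by one modulo $n$, and it preserves the degrees attached to the other components. So all tuples of degrees occur equally often, and the kernel of $E_i$ on $S$ is the part where $d_P=0$. Make the same definitions for the components $P'$ of $J'$.

Grade $M$ by the sum of all $d_P$ and $d_{P'}$. Each $E_i$ has degree $-1$. Let $c$ be the number of components of $J$ plus the number of components of $J'$, and let $m$ be the dimension of the degree zero part $M^0$. The Hilbert series of $M$ is $m\,[n]_t^{\,c}$, where $[n]_t=1+t+\dots+t^{n-1}$.

\emph{Step 3: the $u^+$-invariants of $M$ are $M^0$.}
Clearly $M^0$ is invariant. Let $y$ be invariant. For $j\notin J\cap J'$, only one summand of $E_j$ in \eqref{eq:Mmu} is nonzero. So $y$ has degree zero for the component containing $j$. For $i\in J\cap J'$, it follows by $(*)$ that $y$ has degree zero for one of the two components containing $i$. The corresponding summand of $E_i$ annihilates $y$, and hence so does the other summand. Thus $y$ has degree zero for every component.

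\emph{Step 4: counting extensions.}
Since $\Lambda$ is free as a right $u^+$-module, $\Ext^k_\Lambda(M,M)=\Ext^k_{u^+}(\kk,M)$. By Step 3, $\dim\End_\Lambda(M)=m$, and the graded right $u^+$-module $M^*$ is minimally generated by $m$ elements of degree zero. Let $\Omega$ be the kernel of $(u^+)^m\to M^*$, and let $b_k$ be the number of its minimal generators of degree $k$. Then $\dim\Ext^1_\Lambda(M,M)=\sum_kb_k$. By (F1), the Hilbert series of $\Omega$ is
\[
m\Bigl(\prod_{\beta>0}[n]_{t^{\hgt\beta}}-[n]_t^{\,c}\Bigr).
\]
There are $\theta$ roots of height one, $\theta-1$ of height two, and some number $\nu\ge1$ of height three. Put $e=\theta-c$. Then $b_1=me$, so $e\ge0$, and
\[
b_2\ge\dim\Omega_2-\theta b_1=m\Bigl(\tbinom{\theta+1}2+\theta-1-\tbinom{c+1}2-\theta e\Bigr)=m\Bigl(\theta-1-\tbinom e2\Bigr).
\]
If $e\ge3$, then $b_1\ge3m$. If $e=1$ or $e=2$, then $b_1+b_2\ge m\theta$. If $e=0$, then $b_2=m(\theta-1)$ and $\dim\Omega_3=m(\theta(\theta-1)+\nu)$. Hence $b_3\ge m\nu$ and $b_2+b_3\ge m\theta$. In every case $\dim\Ext^1_\Lambda(M,M)\ge3m$, as required.
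\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
If $J\cup J'\ne I$, use Lemma \ref{lem:inactive}. In type $A_2$ both $\tau_1\tau_2'$ and $\tau_2\tau_1'$ then vanish. Now suppose $J\cup J'=I$. For $\theta\ge3$, use Lemma \ref{lem:high}. For $\theta=2$, either Lemma \ref{lem:exceptional} applies, or $J$ and $J'$ are complementary single nodes. In the last case exactly one of $\tau_1\tau_2'$ and $\tau_2\tau_1'$ vanishes, and Lemma \ref{lem:ranktwo} applies.
\end{proof}

For a general Cartan datum, $c_{ij}$ can vanish for adjacent nodes, so much larger active sets occur. Theorem \ref{thm:quiver} still describes $\cB$, but the proof of Lemma \ref{lem:high} does not carry over.

\begin{question}
For which other finite-dimensional pointed Hopf algebras, and which $S$ and $S'$, is $\cB$ of finite or tame representation type?
\end{question}

\end{document}
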